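\documentclass[hidelinks]{article}
\usepackage{hyperref}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{lmodern}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}

\title{The induced Erd\H{o}s--Szekeres bound by counting cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nenadov recently showed that the induced Ramsey number of graphs $F$ and $H$ with $s\le t$ vertices satisfies $\log\rind(F,H)=O(s\log(2t/s))$. We give a short, self-contained proof, which estimates a weighted count of blue cliques from above and from below. It needs no containers, no shattering, and no union bound over colourings.
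\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(F,H)$ is the least $n$ such that no red/blue colouring of the edges of $K_n$ avoids both a blue $F$ and a red $H$. If $F$ has $s$ vertices and $H$ has $t\ge s$ vertices, then the theorem of Erd\H{o}s and Szekeres~\cite{ES} yields
\begin{equation}\label{eq:ES}
  \log r(F,H)=O\!\left(s\log\frac{2t}{s}\right).
\end{equation}
In the induced problem we may choose the host graph, but the copies we find must be induced subgraphs of it. Thus the \emph{induced Ramsey number} $\rind(F,H)$ is the least order of a graph $G$ such that, however its edges are coloured red and blue, $G$ has an induced copy of $F$ with only blue edges or an induced copy of $H$ with only red edges. Its finiteness is due to Deuber~\cite{Deuber}, to Erd\H{o}s, Hajnal, and P\'osa~\cite{EHP}, and to R\"odl~\cite{Rodl}.

In the diagonal case, Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{ACDFM} proved that $\log\rind(F,F)=O(s)$, as Erd\H{o}s had conjectured. Short proofs have since been given by Dragani\'c and Sudakov~\cite{DS} and by Axenovich~\cite{Axenovich}. For general pairs the diagonal bound gives an exponent of order $t$, which matches~\eqref{eq:ES} only when $t=O(s)$.

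Away from the diagonal, Kohayakawa, Pr\"omel, and R\"odl~\cite{KPR} obtained the exponent $O(s\log^2t)$. The exponent $O(s^2\log t)$ is due to Zhong, Kashima, and Mao~\cite{ZKM} and to Andrades, Campos, Filipe, and Kats~\cite{ACFK}. Nenadov~\cite{Nenadov} then established the full analogue of~\eqref{eq:ES}, which Yang~\cite{Yang} also obtains with hypergraph containers. We give a simpler proof of this result.

\begin{theorem}[Nenadov~\cite{Nenadov}]\label{thm:main}
Let $1\le s\le t$, let $F$ be a graph with $s$ vertices, and let $H$ be a graph with $t$ vertices. Then
$$
  \log\rind(F,H)\le Cs\log\frac{2t}{s},
$$
where $C$ is an absolute constant.
\end{theorem}

For $s\ge2$, complete graphs show that only the constant can be improved (see~\cite{Nenadov}). Our argument gives $C=30000$, which we have not optimised. As in~\cite{Nenadov}, the host depends on $F$ only through $s$.

\paragraph{Proof overview.} We may assume that $t/s$ is large. The host is a random graph on $N$ vertices in which each pair $xy$ is a \emph{nonedge} with probability $\pi(x,y)$. The function $\pi$ is a lexicographic power of one small template built from $H$ (Section~\ref{sec:host}). Given a colouring, we assign weight $\pi(x,y)/2$ to each blue edge $xy$, and let $\kappa$ be the resulting weighted number of blue cliques of order $8s$, with repeated vertices allowed.
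\begin{itemize}
  \item If there is no blue induced $F$, then $\kappa\le N^st^{O(s)}$ (Lemma~\ref{lemma:few}). Between any two sets, the weights are essentially dominated both by the blue edges and by the nonedges. We can therefore turn the pairs of a clique, one at a time, into the edges and nonedges of $F$. Each error term is a count of the same kind with one vertex fewer.
  \item If there is no red induced $H$, then $\kappa\ge N^{2s}(s/t)^{O(s^2)}$ (Lemma~\ref{lemma:many}). A vertex set is either concentrated in one part of the lexicographic power, or contains a large blow-up of $H$ with some edges missing. In the second case a failed greedy embedding of $H$ gives two sets with many blue edges between them, and convexity joins cliques of order $b$ in these sets into cliques of order $2b$.
\end{itemize}
The two estimates are incompatible unless $N\le(t/s)^{O(s)}$.

\paragraph{Comparison with previous work.} The closest argument is Nenadov's~\cite{Nenadov}. From it we take the doubling of $b$, the choice of a nonedge probability of order $b/t$ at that step, and the use of greedy embedding to find blue edges. That proof builds a new host for each $b$ and keeps track of induced copies throughout. It therefore needs an amplification lemma for equicolourable graphs, dependent random choice, a weighted Sauer--Shelah inequality, and a union bound over blue subgraphs, supported by a bound on the maximum degree. All of these are absent here. We sample the host once, argue deterministically afterwards, and run the doubling on cliques alone.

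The principle that many cliques suffice for an embedding, with the vertices of a clique serving as a reserve, is due to Dragani\'c and Sudakov~\cite{DS}, who also apply it to the diagonal induced problem in pseudorandom graphs. Lemma~\ref{lemma:few} is a weighted instance of this principle, proved by the telescoping familiar from counting lemmas. Induced copies are also obtained from clique counts in~\cite{ACFK}, using containers, and in~\cite{Aggregation}, by removing the edges of a clique one at a time. Our template is a weighted form of the construction of Brown and R\"odl~\cite{BR} (see also~\cite{KPR}). The dichotomy between concentrated and spread subsets of a lexicographic power appears, for example, in work of Alon, Buci\'c, and Sudakov~\cite{ABS}. What we add is the use of such a power as the host, together with a weighting for which both clique estimates have short proofs.

\paragraph{AI Declaration.} This argument was developed and written up by Claude, an AI system, starting from~\cite{Nenadov}. It has not been independently refereed.

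\section{The host graph}\label{sec:host}

We first choose the nonedge probabilities and then sample a graph from them. A \emph{weighting} of a finite set $V$ is a symmetric function $\pi:V^2\to[0,1]$. For $X,Y\subseteq V$, not necessarily disjoint, we write $\pi(X,Y)=\sum_{x\in X,\,y\in Y}\pi(x,y)$. Similarly, $e_G(X,Y)$ counts the ordered pairs in $X\times Y$ that are edges of $G$. The complement of $G$ is denoted by $\overline G$.

\begin{definition}[Weighted blow-up]
Let $H$ be a graph on $[t]$ and let $\pi$ be a weighting of $V$. Disjoint sets $W_1,\ldots,W_t\subseteq V$ form a \emph{$q$-blow-up of $H$} if, whenever $i\ne j$, $x\in W_i$, and $y\in W_j$, we have $\pi(x,y)=q$ for $ij\in E(H)$ and $\pi(x,y)=1$ for $ij\notin E(H)$. If all the $W_i$ are singletons, we call it a \emph{$q$-copy of $H$}.
\end{definition}

Our vertex set is the set of words $V=[t^{16}]^d$. A \emph{cell} consists of all words with a given, possibly empty, prefix. Extending the prefix by one letter splits a cell $Q$ with $|Q|>1$ into $t^{16}$ cells of equal size, the \emph{children} of $Q$.

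\begin{lemma}\label{lemma:host}
Let $t\ge4$ be a power of two, let $H$ be a graph on $[t]$, and let $d\ge1$. There is a weighting $\pi$ of $V=[t^{16}]^d$, vanishing on the diagonal, such that for every cell $Q$ with $|Q|>1$, every $U\subseteq Q$, and every $b\in[t]$, one of the following holds:
\begin{enumerate}[(i)]
  \item\label{case:concentrated} some child of $Q$ contains at least $|U|/t^{12}$ elements of $U$;
  \item\label{case:spread} $U$ contains a $(b/t)$-blow-up of $H$ in which each part lies in a child of $Q$ and has size at least $|U|/t^{17}$.
\end{enumerate}
\end{lemma}

The weighting is a lexicographic power of the following template, which we construct by the method of Brown and R\"odl~\cite{BR}.

\begin{lemma}\label{lemma:template}
For $t$ and $H$ as above, there is a weighting $\pi_0$ of $[t^{16}]$ in which every set of at least $t^{11}$ points contains a $(b/t)$-copy of $H$ for every $b\in[t]$.
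\end{lemma}
\begin{proof}
Let $r=t^8$ and identify $[t^{16}]$ with $\mathbb F_r^2$. We use only the $r^2$ nonvertical lines. Each point lies on $r$ of them, and two points lie on at most one. Each line gives each of its points a uniformly random label in $[t]^2$, all choices being independent. Set $\pi_0(x,y)=b/t$ if a line through $x$ and $y$ labels them $(b,i)$ and $(b,j)$ with $ij\in E(H)$, and set $\pi_0(x,y)=1$ otherwise.

A set $S$ contains all the required copies if some line $L$ uses all $t^2$ labels on $S\cap L$. For $|S|\ge t^{11}=rt^3$, the probability that no line does so is at most
$$
  \prod_L t^2e^{-|S\cap L|/t^2}=t^{2r^2}e^{-r|S|/t^2}\le\bigl(t^2e^{-t}\bigr)^{r^2}<2^{-r^2}.
$$
As there are at most $2^{r^2}$ sets $S$, some labelling works for all of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:host}]
For distinct words $x$ and $y$, let $\pi(x,y)=\pi_0(x_h,y_h)$, where $h$ is the first position in which they differ. Call a child of $Q$ \emph{heavy} if it contains at least $|U|/t^{17}$ elements of $U$. The other children contain at most $|U|/t\le|U|/2$ elements of $U$ in total. So if~\eqref{case:concentrated} fails, there are at least $t^{12}/2\ge t^{11}$ heavy children. By Lemma~\ref{lemma:template}, the letters indexing them contain a $(b/t)$-copy of $H$. Intersecting $U$ with the corresponding $t$ children gives~\eqref{case:spread}.
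\end{proof}

All we need from the sampled graph is a standard Chernoff-type estimate.

\begin{lemma}\label{lemma:sample}
Let $\pi$ be a weighting of a set $V$ of size $N\ge3$, vanishing on the diagonal, and let $\lambda\ge4\ln N$. There is a graph $G$ on $V$ in which every pair with $\pi(x,y)=1$ is a nonedge and, for all $X,Y\subseteq V$,
\begin{equation}\label{eq:sample}
  \tfrac12\pi(X,Y)-\lambda(|X|+|Y|)\le e_{\overline G}(X,Y)\le2\pi(X,Y)+\lambda(|X|+|Y|).
\end{equation}
\end{lemma}
\begin{proof}
Make each pair $xy$ a nonedge with probability $\pi(x,y)$, independently. Fix nonempty $X$ and $Y$. Then $\xi=e_{\overline G}(X,Y)/2$ is a sum of independent $[0,1]$-valued variables and has mean $\mu=\pi(X,Y)/2$, so $\mathbb Ee^{\theta\xi}\le\exp((e^\theta-1)\mu)$ for all real $\theta$. Taking $\theta=\pm1$ shows that $e^{\xi-2\mu}$ and $e^{\mu/2-\xi}$ have expectation at most $1$. By Markov's inequality, \eqref{eq:sample} fails with probability at most $2e^{-\lambda(|X|+|Y|)/2}\le2N^{-2|X|-2|Y|}$. The sum of this over all nonempty $X$ and $Y$ is at most $2(\sum_{i\ge1}N^{-i})^2<1$.
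\end{proof}

\section{From cliques to induced copies via telescoping}\label{sec:few}

Given a weighting $w$ of $V$, a tuple $\bx\in V^k$, and a set $U\subseteq V$, define
$$
  w(\bx)=\prod_{1\le i<j\le k}w(x_i,x_j)\qquad\text{and}\qquad\kappa_k(U)=\sum_{\bx\in U^k}w(\bx).
$$
Thus $\kappa_k(U)$ is a weighted count of ordered $k$-cliques in $U$. The next lemma is the only place where the structure of $F$ plays a role. We shall apply it with $J$ being the blue graph.

\begin{lemma}\label{lemma:few}
Let $J\subseteq G$ be graphs on a set $V$ of size $N$, let $\lambda>0$, and let $w$ be a weighting of $V$ such that, for all $X,Y\subseteq V$,
\begin{equation}\label{eq:dominated}
  w(X,Y)\le\min\bigl\{e_J(X,Y),\,e_{\overline G}(X,Y)\bigr\}+\lambda(|X|+|Y|).
\end{equation}
Let $F$ be a graph on $[s]$. If $G$ has no induced copy of $F$ with all its edges in $J$, then for every $k\ge s$,
$$
  \kappa_k(V)\le N^s(s^2\lambda)^{k-s}.
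$$
\end{lemma}

We build $F$ on the first $s$ vertices of the clique and keep the others as spares. When an error term loses one of the first $s$ vertices, a spare takes its place.

\begin{proof}
For $ij\in\binom{[s]}2$, let $a_{ij}:V^2\to\{0,1\}$ be the adjacency function of $J$ if $ij\in E(F)$, and that of $\overline G$ otherwise. For all $f,g:V\to[0,1]$ we have
\begin{equation}\label{eq:fractional}
  \sum_{x,y\in V}\bigl(w(x,y)-a_{ij}(x,y)\bigr)f(x)g(y)\le\lambda\sum_{x\in V}f(x)+\lambda\sum_{y\in V}g(y).
\end{equation}
Indeed, for indicator functions this follows from~\eqref{eq:dominated}, and the general case follows by averaging over independent random sets $X$ and $Y$ with $\Pr[x\in X]=f(x)$ and $\Pr[y\in Y]=g(y)$.

For $k\ge s$ and $P\subseteq\binom{[s]}2$, put
$$
  Z_k(P)=\sum_{\bx\in V^k}\ \prod_{ij\in P}a_{ij}(x_i,x_j)\prod_{ij\in\binom{[k]}2\setminus P}w(x_i,x_j),
  \qquad M_k=\max_PZ_k(P).
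$$
Since $\kappa_k(V)=Z_k(\emptyset)\le M_k$ and $M_s\le N^s$, it suffices to show that $M_k\le s^2\lambda M_{k-1}$ for $k>s$.

Let $k>s$ and $ij\in\binom{[s]}2\setminus P$. We claim that
\begin{equation}\label{eq:step}
  Z_k(P)-Z_k(P\cup\{ij\})\le2\lambda M_{k-1}.
\end{equation}
Fix all variables except $x_i$ and $x_j$. The summand of $Z_k(P)$ then equals $c\,f(x_i)g(x_j)w(x_i,x_j)$, where $c$, $f$, and $g$ collect the factors involving neither of these two variables, only $x_i$, and only $x_j$, respectively. Adding $ij$ to $P$ replaces the last factor by $a_{ij}(x_i,x_j)$. Multiply~\eqref{eq:fractional} by $c$ and sum over the fixed variables. This bounds the left-hand side of~\eqref{eq:step} by $\lambda(T_j+T_i)$, where $T_j$ is obtained from $Z_k(P)$ by deleting the variable $x_j$ and all factors involving it, and likewise for $T_i$. As $k>s$, every factor involving $x_k$ is a value of $w$. Renaming $x_k$ as $x_j$ therefore shows that
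$$
  T_j=Z_{k-1}\bigl(\{e\in P:j\notin e\}\bigr)\le M_{k-1}.
$$
In the same way $T_i\le M_{k-1}$, which proves~\eqref{eq:step}.

Finally, $Z_k(P)=0$ for $P=\binom{[s]}2$, because in a nonzero term the vertices $x_1,\ldots,x_s$ would be distinct and would induce a copy of $F$ in $G$ with all its edges in $J$. Start with a set $P$ attaining $M_k$ and add the missing pairs one at a time. Summing~\eqref{eq:step} gives $M_k\le\binom s2\cdot2\lambda M_{k-1}\le s^2\lambda M_{k-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

To find blue edges we use the well-known greedy embedding argument (see~\cite{EH,GRR,Nenadov}), in the following form.

\begin{lemma}\label{lemma:greedy}
Let $H$ be a graph on $[t]$, let $0<p\le1$, and let $W_1,\ldots,W_t$ be disjoint sets of vertices in a graph $R$, each of size at least $z>0$. Suppose that no copy of $H$ in $R$ maps each $i$ into $W_i$. Then there are $ij\in E(H)$, $X\subseteq W_i$, and $Y\subseteq W_j$ with $|X|,|Y|\ge p^tz/t$ and $e_R(X,Y)<p|X||Y|$.
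\end{lemma}
\begin{proof}
Begin with $C_j=W_j$ for all $j$. For $i=1,\ldots,t$ in turn, look for a vertex $v_i\in C_i$ that has at least $p|C_j|$ neighbours in $C_j$ for every $j>i$ with $ij\in E(H)$, and replace each such $C_j$ by the set of these neighbours. Throughout, $|C_j|\ge p^tz$ for all $j$. By assumption, the search fails at some step $i$. Then at least $|C_i|/t$ vertices of $C_i$ fail for the same $j$. Let $X$ be the set of these vertices, and let $Y=C_j$.
\end{proof}

We now bound the clique count from below. Giving weight $1$ to the diagonal makes the bound trivial for small sets, on which~\eqref{eq:sample} says nothing. Write $\rho_b=(b/t)^b$, and note that for integers $1\le b\le t/2$,
\begin{equation}\label{eq:rho}
  \rho_b\le2^{1-b}\,b/t\le1/t.
\end{equation}

\begin{lemma}\label{lemma:many}
Let $t$, $H$, $V$, and $\pi$ be as in Lemma~\ref{lemma:host}. Suppose that $t\ge4\ln|V|$, and let $G$ be given by Lemma~\ref{lemma:sample} with $\lambda=t$. Colour the edges of $G$ red and blue with no red induced copy of $H$, and define
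$$
  w(x,y)=\begin{cases}1&\text{if }x=y,\\ \pi(x,y)/2&\text{if $xy$ is a blue edge},\\ 0&\text{otherwise}.\end{cases}
$$
Then for every cell $Q$, every $U\subseteq Q$, and every power of two $k$ with $1\le k\le t/2^8$,
$$
  \kappa_k(U)\ge\left(\rho_k^{12}\,\frac{|U|}{|Q|^{3/4}}\right)^k.
$$
\end{lemma}
\begin{proof}
We use induction on $|Q|$, for all $k$ simultaneously. Put $u=|U|/|Q|^{3/4}$. Constant tuples have weight $1$, so $\kappa_k(U)\ge|U|$. This settles the cases $k=1$ and $\rho_k^{12}u\le1$. We may thus assume that $k=2b$ and $\rho_k^{12}u>1$, and in particular that $|Q|>1$. Set $q=b/t\le2^{-8}$ and $\rho=\rho_b=q^b$. Since $1-x\ge4^{-x}$ for $0\le x\le1/2$, and $4q\le q^{3/4}$, we have
\begin{equation}\label{eq:estimates}
  (1-4q)^t\ge2^{-8b}\ge\rho\qquad\text{and}\qquad\rho_k^{12}=\bigl((4q)^b\rho\bigr)^{12}\le\rho^{21}.
\end{equation}
The children of $Q$ have size $n=|Q|/t^{16}$, so $|U|/t^{12}=un^{3/4}$. Apply Lemma~\ref{lemma:host}. In case~\eqref{case:concentrated}, some child $Q'$ satisfies $|U\cap Q'|/|Q'|^{3/4}\ge u$, and the induction hypothesis for $U\cap Q'$ finishes the proof. So suppose that $U$ contains a $q$-blow-up $W_1,\ldots,W_t$ as in case~\eqref{case:spread}.

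\paragraph{Finding blue edges.} For distinct $i,j$ with $ij\notin E(H)$, the graph $G$ has no edges between $W_i$ and $W_j$. Hence a red copy of $H$ mapping each $i$ into $W_i$ would be induced, so there is none. Apply Lemma~\ref{lemma:greedy} to the red graph with $p=1-4q$. We obtain $ij\in E(H)$ and sets $X\subseteq W_i$, $Y\subseteq W_j$ joined by fewer than $(1-4q)|X||Y|$ red edges, where, by~\eqref{eq:estimates} and~\eqref{eq:rho},
\begin{equation}\label{eq:sizes}
  |X|,|Y|\ge\rho|U|/t^{18}\ge\rho^7un^{3/4}.
\end{equation}
As $u>\rho_k^{-12}\ge\rho^{-21}$, both sets have size at least $\rho^{-14}\ge t^{14}\ge2t/q$. Since $\pi=q$ on $X\times Y$, inequality~\eqref{eq:sample} gives
$$
  e_{\overline G}(X,Y)\le2q|X||Y|+t(|X|+|Y|)\le3q|X||Y|.
$$
Consequently, at least $q|X||Y|$ pairs in $X\times Y$ are blue edges, each of weight $q/2$.

\paragraph{Joining cliques.} Let $\cB$ be the set of $(\bx,\by)\in X^b\times Y^b$ such that every entry of $\bx$ is joined in blue to every entry of $\by$. For $\bx\in X^b$, let $Y_\bx$ be its common blue neighbourhood in $Y$. If $\deg(y)$ denotes the number of blue neighbours of $y$ in $X$, then convexity gives $\sum_\bx|Y_\bx|=\sum_{y\in Y}\deg(y)^b\ge q^b|X|^b|Y|$. By convexity again,
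\begin{equation}\label{eq:bicliques}
  |\cB|=\sum_{\bx\in X^b}|Y_\bx|^b\ge q^{b^2}|X|^b|Y|^b.
\end{equation}
Each of $X$ and $Y$ lies in a child of $Q$. By induction, $\kappa_b(S)\ge c|S|^b$ whenever $S\subseteq X$ or $S\subseteq Y$, where $c=(\rho^{12}/n^{3/4})^b$. Therefore
$$
  \sum_{(\bx,\by)\in\cB}w(\bx)w(\by)=\sum_{\bx\in X^b}w(\bx)\kappa_b(Y_\bx)\ge c\sum_{(\bx,\by)\in\cB}w(\bx)=c\sum_{\by\in Y^b}\kappa_b(X_\by)\ge c^2|\cB|,
$$
where $X_\by$ is the common blue neighbourhood of $\by$ in $X$. Regarded as an element of $U^{2b}$, each $(\bx,\by)\in\cB$ has weight $(q/2)^{b^2}w(\bx)w(\by)$. Using~\eqref{eq:sizes}, \eqref{eq:bicliques}, and $(q^2/2)^{b^2}\ge\rho^{4b}$, we conclude that
$$
  \kappa_k(U)\ge(q/2)^{b^2}c^2|\cB|\ge(q^2/2)^{b^2}\bigl(\rho^{19}u\bigr)^{2b}\ge\bigl(\rho^{21}u\bigr)^{2b}.
$$
By~\eqref{eq:estimates}, this is at least $(\rho_k^{12}u)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
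Suppose first that $s$ and $t$ are powers of two with $t\ge2^{16}s$. Let $N=t^{16d}$ be the least power of $t^{16}$ exceeding $(t/s)^{800s}$. By~\eqref{eq:rho} we have $t\le(t/s)^s$, so $N\le(t/s)^{816s}$. Also $4\ln N\le3264\,s\ln(t/s)\le t$, because $x/\ln x>5000$ for $x\ge2^{16}$. Take $V$ and $\pi$ from Lemma~\ref{lemma:host}, and $G$ from Lemma~\ref{lemma:sample} with $\lambda=t$.

Assume that some colouring of $G$ has neither a blue induced $F$ nor a red induced $H$. Let $J$ be the blue graph and let $w$ be the weighting in Lemma~\ref{lemma:many}. For all $X,Y\subseteq V$,
$$
  w(X,Y)\le\min\bigl\{e_J(X,Y),\,\tfrac12\pi(X,Y)\bigr\}+|X\cap Y|,
$$
so the lower bound in~\eqref{eq:sample} gives~\eqref{eq:dominated} with $\lambda=2t$. We apply Lemma~\ref{lemma:many} with $U=Q=V$, and Lemma~\ref{lemma:few}, both with $k=8s$. Since $\rho_{8s}\ge(s/t)^{8s}$ and $2s^2t\le t^3\le(t/s)^{3s}$, they give
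$$
  N^{2s}(s/t)^{768s^2}\le\bigl(\rho_{8s}^{12}N^{1/4}\bigr)^{8s}\le\kappa_{8s}(V)\le N^s(2s^2t)^{7s}\le N^s(t/s)^{21s^2}.
$$
Thus $N\le(t/s)^{789s}$, contrary to the choice of $N$. Hence $\rind(F,H)\le N\le(t/s)^{816s}$.

For arbitrary $1\le s\le t$, choose powers of two $s'\in[s,2s)$ and $t'\in[2^{16}t,2^{17}t)$. Then $2^{16}\le t'/s'\le2^{17}t/s\le(2t/s)^{17}$. Add isolated vertices to $F$ and $H$ until they have $s'$ and $t'$ vertices. This cannot decrease the induced Ramsey number, so
$$
  \rind(F,H)\le(t'/s')^{816s'}\le(2t/s)^{30000s},
$$
as required.
\end{proof}

\end{document}
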